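\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newenvironment{proof}{\noindent{\sc Proof}.}{\hfill$\Box$\bigskip}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Optimal embeddings of partial odd-cycle systems \\ via layering and detachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each odd $m\ge5$, we show that every partial $m$-cycle system of order $u$ can be embedded in an $m$-cycle system of every sufficiently large admissible order $v\ge\frac{m+1}{m-1}u+1$. This bound is best possible. The analogue of Lindner's conjecture for $m$-cycles therefore holds with at most finitely many exceptions for each $m$; earlier general bounds all exceed $2u$. The proof amalgamates the new vertices into a few large parts, builds a cycle decomposition of the resulting multigraph by {\em layering}, and recovers the parts by a {\em detachment} that preserves cycle lengths.
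\end{abstract}

\tableofcontents

\section{Introduction}

By a {\em graph} we mean a finite simple graph; a {\em multigraph} may have parallel edges but no loops. An {\em $m$-cycle decomposition} of a multigraph is a set of $m$-cycles that together use each of its edges exactly once. Such a decomposition of $K_v$ is an {\em $m$-cycle system of order $v$}, and any set of edge-disjoint $m$-cycles in $K_u$ is a {\em partial $m$-cycle system of order $u$}. A partial system is {\em embedded} in a system that contains all of its vertices and cycles. We call $v$ {\em $m$-admissible} if $v$ is odd, $v\ge m$, and $m$ divides $\binom v2$. These are exactly the orders $v>1$ for which an $m$-cycle system exists \cite{AG,Saj}.

The embedding problem asks for which $v$ every partial system of order $u$ can be embedded in a system of order $v$. For odd $m$, a counting argument (see Section~\ref{sec:emb}) shows that one cannot in general improve on
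\begin{equation}\label{eq:bound}
v\ \ge\ \frac{m+1}{m-1}\,u+1 .
\end{equation}
For $m=3$, the sufficiency of (\ref{eq:bound}) for admissible $v$ was conjectured by Lindner in the 1970s and proved by Bryant and Horsley \cite{BH}. For $m=5$ it is recorded as a conjecture in \cite{MM}. Even cycles behave differently, since $o(u)$ new vertices always suffice for them \cite{FRT}.

For odd $m\ge5$, the known results are far from (\ref{eq:bound}). Lindner and Rodger \cite{LR} found embeddings of order $m(2u+1)$, and Horsley and Pike \cite{HP} obtained all admissible orders $v\ge m(2u+1)+\frac{m-1}2$. For $m=5$ and $u\ge255$, Martin and McCourt \cite{MM} found an embedding of order at most $(9u+146)/4$. The minimum degree theorem of Bryant, Dukes, Horsley, Maenhaut and Montgomery \cite{BDHMM} gives all admissible $v\ge(2+\frac2{m-3}+o(1))u$. Theorems of that kind need minimum degree at least about $v/2$, and so cannot bring the coefficient of $u$ below $2$. To our knowledge, (\ref{eq:bound}) has been reached only for restricted kinds of partial systems. The main such case is that of a complete system, where Horsley and Hoyte \cite{HH} leave only finitely many possible exceptions for each $m$.

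Bahmanian and \v{S}ajna \cite{BS} construct cycle decompositions of complete equipartite multigraphs in two stages. Copies of known decompositions are first superimposed on a complete multigraph with few vertices (layering), and each vertex is then split into a whole part (detachment). We bring this strategy to the embedding problem, and prove that {\em for each odd $m\ge5$, condition (\ref{eq:bound}) is sufficient for all sufficiently large $m$-admissible $v$}. Two changes are needed. The detachment in \cite{BS} multiplies cycle lengths by the size of a part, whereas ours has to preserve them. Our amalgamated multigraph also retains the arbitrary graph of edges missed by the partial system, so the layers have to leave room for its vertices.

Section~\ref{sec:term} fixes the terminology. Our versions of detachment and layering occupy Sections~\ref{sec:det} and~\ref{sec:lay}. In Section~\ref{sec:paths} we cut an arbitrary graph into paths suitable for completion to cycles, and in Section~\ref{sec:sw} we prove a lemma for correcting small counting errors. These tools are combined in Section~\ref{sec:main} into a decomposition theorem for graphs with many universal vertices, from which the embedding results follow in Section~\ref{sec:emb}.

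\section{Terminology}\label{sec:term}

Unless stated otherwise, $m=2k+1$ is fixed with $k\ge2$. Asymptotic notation refers to $v\to\infty$, with constants depending only on $m$, and $v$ is assumed to be large. We write $\tO(v^a)$ for a quantity of absolute value at most $v^a(\ln v)^{O(1)}$.

Let $Y$ be a sum of independent random variables with values in $[0,b_1],\dots,[0,b_n]$. Hoeffding's inequality \cite{Hoe} gives
\begin{equation}\label{eq:hoe}
\Pr\Big(|Y-\mathbb EY|>\big(\textstyle\sum_j b_j^2\big)^{1/2}\ln v\Big)\le 2e^{-2\ln^2v}.
\end{equation}
Thus polynomially many events of this kind can be avoided simultaneously.

Let $g$ be the least number of the form $3^{2a+1}$ with $g\ge\ln^2v$, so that $g\equiv3\pmod4$ and $g=\tO(1)$. Let $\FF$ be the field of order $g$; its elements are called {\em nodes}. The {\em Paley tournament} on $\FF$ has an arc $i\to j$ whenever $j-i$ is a nonzero square. We use the following standard facts.
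\begin{itemize}
\item The tournament is regular. It is therefore strongly connected, and contains a directed $m$-cycle \cite{Moon}.
\item The group $\Gamma$ of maps $y\mapsto by+c$, with $b$ a nonzero square, acts sharply transitively on the arcs.
\item There are $\frac{g+1}4$ nodes $l$ with $1\to l\to0$, and $\frac{g-3}4$ nodes $l$ with $0\to l\to1$.
\end{itemize}

\begin{defn}{\rm
A graph $H$ is a {\em blow-up over $X$} if $V(H)$ is the disjoint union of $X$ and independent sets $W_i$ ($i\in\FF$) of a common size $s$, called {\em parts}, such that
\begin{itemize}
\item any two vertices in distinct parts are adjacent; and
\item for each $x\in X$ there is a set $A(x)\subseteq\FF$ such that the neighbours of $x$ outside $X$ form the set $\bigcup_{i\in A(x)}W_i$.
\end{itemize}
The {\em amalgamation} $H^*$ is obtained by identifying each part $W_i$ to the node $i$. In $H^*$, any two nodes are joined by $s^2$ edges, and $x\in X$ is joined to each $i\in A(x)$ by $s$ edges.}
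\end{defn}

A {\em signing} of $H^*$ gives a sign $\sigma_i(y)=\pm1$ to each neighbour $y$ of each node $i$, where for nodes $i,j$ we require $\sigma_i(j)=+1$ if and only if $i\to j$. It is {\em balanced} if at each node half of the edges lead to neighbours of each sign. Since the tournament is regular, this means that $\sum_{x:\,i\in A(x)}\sigma_i(x)=0$ for all $i$. A cycle of $H^*$ is {\em consistent} if, at each of its nodes, the two neighbours on the cycle have opposite signs.

A {\em port} is an element of $\FF\times\{\pm1\}$, and a {\em type} is an unordered pair of ports on distinct nodes. A vertex $x\in X$ {\em possesses} the ports $(i,\sigma_i(x))$ with $i\in A(x)$. A {\em wedge with centre $x$} is a path $i\,x\,j$ in $H^*$ whose ends are nodes. Its type is $\{(i,\sigma_i(x)),(j,\sigma_j(x))\}$.

\section{Detachment}\label{sec:det}

The signs reduce detachment to edge-colouring a bipartite multigraph. This use of K\"onig's edge-colouring theorem goes back to Hilton's outline Latin squares \cite{Hil}; amalgamations were applied to embeddings of triple systems by Hilton and Rodger \cite{HR}.

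\begin{theo}\label{thm:det}
Let $H$ be a blow-up, and fix a signing of $H^*$. If $H^*$ has a decomposition into consistent $m$-cycles, then $H$ has an $m$-cycle decomposition.
\end{theo}

\begin{proof}
We restore the parts one at a time, maintaining a decomposition into cycles that are consistent at the remaining nodes. When $W_j$ is restored, its vertices inherit the sign $\sigma_i(j)$ at each remaining node $i$.

Suppose $W_i$ is next. Each current neighbour $y$ of $i$ is joined to $i$ by $s\lambda(y)$ edges, where $\lambda(y)=s$ if $y$ is a node and $\lambda(y)=1$ otherwise. Form a multigraph $J$ on these neighbours by inserting, for each cycle through $i$, an edge between the two neighbours of $i$ on that cycle. By consistency $J$ is bipartite, and $\deg_J(y)=s\lambda(y)$.

Split each $y$ into $\lambda(y)$ vertices of degree $s$. By K\"onig's theorem, the resulting $s$-regular bipartite multigraph has a proper edge-colouring with colour set $W_i$. In each cycle through $i$, replace $i$ by the colour of the corresponding edge of $J$. The cycle contained $i$ only once, so it remains an $m$-cycle. Each $z\in W_i$ is now joined to each $y$ by exactly $\lambda(y)$ edges, as required.
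\end{proof}

\section{Layering}\label{sec:lay}

We shall first describe the cycles of $H^*$ without naming the centres of their wedges.

\begin{defn}{\rm
A {\em template} is a cyclic sequence of $m$ entries, each a node, a vertex of $X$, or a {\em blank}, such that
\begin{itemize}
\item the non-blank entries are distinct, and consecutive non-blank entries are adjacent in $H^*$;
\item each blank lies between two nodes and is given a sign at each of them; and
\item at each node, the two neighbouring entries have opposite signs.
\end{itemize}
The two nodes and signs of a blank form its type. A template {\em uses} a pair of nodes if they are consecutive in it. It is {\em standard} if it has the form
$$(i,\ j,\ \ast,\ l_1,\ \ast,\ \dots,\ \ast,\ l_{k-1},\ \ast),$$
where $\ast$ denotes a blank and $i\to j$. We call $l_1,\dots,l_{k-1}$ its {\em inner} nodes.}
\end{defn}

In a standard template, the first blank has sign $+1$ at $j$ and the last has sign $-1$ at $i$. At each inner node we may choose which of its two blanks is positive, so there are $2^{k-1}$ choices of signs. The next lemma supplies our two layers.

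\begin{lemma}\label{lem:layers}
There are lists $\cT_0$ and $\cT_1$, each of $O(g^2)$ templates, with the following properties.
\begin{enumerate}[(i)]
\item The templates of $\cT_0$ consist of nodes only, and together use each pair of nodes $m$ times.
\item The templates of $\cT_1$ are standard. Together they use each pair of nodes $2^k$ times, and contain equally many blanks of each type.
\item For any distinct nodes $i,j$, some template of $\cT_1$ has $i$ as an inner node and does not contain $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\cT_0$, list the images of a directed $m$-cycle under all elements of $\Gamma$.

For $\cT_1$, take the arc $0\to1$ and two sequences of $k-1$ distinct inner nodes. All nodes $l$ of the first satisfy $1\to l\to0$, and all nodes $l$ of the second satisfy $0\to l\to1$. List the images of these two configurations under all elements of $\Gamma$, each with all $2^{k-1}$ choices of signs. Every pair of nodes is then used $2^k$ times.

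The ordered pair of nodes around the first blank runs through all arcs for one sequence, and through all reversed arcs for the other. The same holds for the last blank. A type with $a$ positive ports therefore occurs $2^{k-2}a$ times as a first blank and $2^{k-2}(2-a)$ times as a last blank, and the sum does not depend on $a$. For any other blank position, the unordered pair of nodes runs evenly through all pairs, and the four combinations of signs occur equally often. This proves (ii).

For (iii), fix one configuration. Exactly $\frac{g-1}2$ maps in $\Gamma$ send $l_1$ to $i$. For each of the other $k$ nodes of the configuration, at most one of these maps sends it to $j$. As $\frac{g-1}2>k$, a suitable map remains.
\end{proof}

\begin{theo}\label{thm:lay}
For each pair of nodes let $e_{ij}$ be an integer, any two of these differing by $O(v^{5/3})$, and let $e$ be their sum. Let $q=\Omega(v^2)$ be an integer such that $q\le ke$ and $m\mid e+2q$. Then there is a list of templates, with no entries in $X$, that uses each pair $\{i,j\}$ exactly $e_{ij}$ times and has exactly $q$ blanks. It consists of copies of $\cT_0$, of $\Omega(v^2/g^2)$ copies of $\cT_1$, and of $\tO(v^{5/3})$ further templates.
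\end{theo}

\begin{proof}
Write $q=kn-a$ with $0\le a<k$. Then $n\le e$, so $e-n-2a>-m$. Also $e-n-2a\equiv e+2q\equiv0\pmod m$. Hence $e-n-2a=mt$ for an integer $t\ge0$.

Take one template formed from a directed path with $2a+1$ arcs, closed up by $k-a$ blanks separated by new nodes. Take $t$ more templates by running through $\cT_0$ repeatedly. The pairs of nodes now have $n-1$ outstanding uses in total, and each pair has
$$(n-1)\Big/\binom g2+\tO(v^{5/3})=\Omega(v^2/g^2)$$
of them. In particular, no pair has been overused.

Add as many whole copies of $\cT_1$ as these numbers allow. This leaves $\tO(v^{5/3})$ outstanding uses, and for each we add one standard template on the required pair. The number of blanks is $(k-a)+k(n-1)=q$.
\end{proof}

\section{Path decompositions}\label{sec:paths}

The inequality $q\le ke$ in Theorem~\ref{thm:lay} may be tight when (\ref{eq:bound}) is. To track the effect of a path on it, we define the {\em weight} of a path $P$ of odd length $p\le m-2$ as $\omega(P)=k-\frac{p-1}2$, and the weight of a path of length $2$ as $-1$.

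\begin{lemma}\label{lem:paths}
Let $L$ be a graph of order $u\le v$, and let $R$ be a set of $O(v^{2/3})$ of its vertices. Then $L$ decomposes into a set $\cL$ of paths of length $m-2$ and a set $\cS$ of paths of length $1$ or $2$, with one end of each path of length $1$ marked as its {\em head}, so that the following hold.
\begin{description}
\item[(P1)] No path of $\cL$ meets $R$, and any two vertices are the ends of $O(v^{1/2})$ paths of $\cL$.
\item[(P2)] If $f(x)$ is the number of paths of $\cL$ ending at $x$ plus the number of heads at $x$, then $f(x)\le\frac u{m-2}+\tO(v^{1/2})$.
\item[(P3)] $|\cS|=O(v^{5/3})$, and each vertex is an unmarked end of $O(v^{5/6})$ paths of $\cS$.
\item[(P4)] The total weight of the paths is non-negative.
\end{description}
\end{lemma}

\begin{proof}
Let $\ell=\lceil v^{1/2}\rceil$. Choose a maximal family of edge-disjoint paths of length $\ell$ in $L-R$, called {\em threads}, such that any two vertices are at distance $m-2$ along at most $\ell$ threads. Each vertex lies on fewer than $v$ threads, so it attains this limit with at most $2v/\ell\le2\ell$ other vertices.

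The unused edges of $L-R$ contain no subgraph of minimum degree greater than $3\ell$. Indeed, in such a subgraph a further thread could be grown greedily: each new vertex need only avoid the at most $\ell$ earlier ones, and at most $2\ell$ vertices excluded by the vertex $m-2$ steps back. Hence at most $3\ell v$ edges of $L-R$ are unused.

For each thread, independently choose a uniformly random residue modulo $m-2$, and cut the thread at all positions with that residue. Let $\cL$ be the set of pieces of length $m-2$. The expected number of these ending at $x$ is at most $\deg_L(x)/(m-2)$. By (\ref{eq:hoe}), we can fix the cuts so that at most $\frac u{m-2}+\tO(v^{1/2})$ of them end at any vertex.

There are $O(v^{3/2})$ threads, and each loses fewer than $2m$ edges. Counting also the unused edges and those meeting $R$, the graph $L_0$ of edges outside the paths of $\cL$ has $O(v^{5/3})$ edges. If $|\cL|<|E(L_0)|$, then $L$ itself has $O(v^{5/3})$ edges, and we reset $\cL=\emptyset$ and $L_0=L$. In either case (P1) holds.

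Every subgraph of $L_0$ has a vertex of degree at most $\sqrt{2|E(L_0)|}$. Deleting such vertices in turn gives an orientation of $L_0$ with all out-degrees $O(v^{5/6})$. At a vertex $x$ of in-degree $a$, we make $b$ of the incoming edges into paths of length $1$ with head $x$, and pair the others into paths of length $2$. Here $b\equiv a\pmod2$ is specified below. Every unmarked end is the tail of an edge, so (P3) holds.

{\sc Case 1:} $\cL\ne\emptyset$. Take $b\in\{0,1\}$, so that (P2) holds. Each path of $\cL$ has weight $1$ and $|\cL|\ge|E(L_0)|$, which gives (P4).

{\sc Case 2:} $\cL=\emptyset$. Take the least $b\ge a/m$ of the required parity. Then $b\le a$ and $b\le u/m+2$, so (P2) holds. The paths formed at $x$ have total weight $kb-\frac{a-b}2=\frac{mb-a}2\ge0$, which gives (P4).
\end{proof}

\section{Switching}\label{sec:sw}

A multiset of types can be viewed as a multigraph on the ports, or as an integer vector indexed by the types. Write $[pp']$ for the unit vector of the type $\{p,p'\}$. For a closed walk $p_1\dots p_{2t}$ in which consecutive ports lie on distinct nodes, put
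$$\la p_1\dots p_{2t}\ra=[p_1p_2]-[p_2p_3]+\dots-[p_{2t}p_1].$$
A {\em switch} is a vector $\la p_1p_2p_3p_4\ra$ whose four ports lie on distinct nodes. The negative of a switch is a switch. We need a quantitative variant of the familiar fact that multigraphs with equal degrees are related by switches.

\begin{lemma}\label{lem:sw}
If multisets of types $M$ and $D$ have the same degree at every port, then $M-D$ is a sum of at most $3\|M-D\|_1$ switches.
\end{lemma}

\begin{proof}
Cancel common edges, and at each port pair the remaining edges of $M$ with those of $D$. This expresses $M-D$ as a sum of vectors $\la p_1\dots p_{2t}\ra$ whose walks have total length $\|M-D\|_1$. A walk of length $2$ gives the zero vector. It thus suffices to shorten any longer walk by $2$ at the cost of five switches.

Let $a,b,c$ be consecutive ports of a walk, and let $b'$ lie on a node different from theirs. Choose a port $d$ on yet another node. Replacing $b$ by $b'$ changes the vector of the walk by
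$$\pm\big([ab]-[bc]+[cb']-[b'a]\big)=\pm\big(\la a\,b\,d\,b'\ra+\la d\,b\,c\,b'\ra\big),$$
which is a sum of two switches. By replacing $p_3$ and then $p_4$, we can arrange that $p_1,p_2,p_3,p_4$ lie on distinct nodes. Subtracting the switch $\la p_1p_2p_3p_4\ra$ then deletes $p_2$ and $p_3$ from the walk.
\end{proof}

\section{Cycle decompositions of graphs with many universal vertices}\label{sec:main}

A vertex is {\em universal} if it is adjacent to every other vertex.

\begin{theo}\label{thm:main}
For each $m=2k+1\ge5$ there exists $v_0$ with the following property. Let $G$ be a graph of order $v\ge v_0$ with a set $W$ of $w$ universal vertices, where $v-w\le k(w-1)$. Then $G$ has an $m$-cycle decomposition if and only if all its degrees are even and $m$ divides $|E(G)|$.
\end{theo}

\begin{proof}
The two conditions are clearly necessary, so assume they hold. In particular, $v$ is odd. Let $U=V(G)\setminus W$, $u=|U|$, and $\varepsilon=k(w-1)-u$. Moving a vertex from $W$ to $U$ lowers $\varepsilon$ by $k+1$, so we may assume $0\le\varepsilon\le k$. Then $u$ and $w$ are both $\Theta(v)$.

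Let $s$ be the largest odd integer with $gs\le w$. Partition $W$ into sets $W_i=\{i\}\times\ZZ_s$ for $i\in\FF$, and a set $Z$ of size $r=w-gs<2g$. Put $X=U\cup Z$, and fix a linearly ordered set $R\subseteq U$ of size $\lceil v^{2/3}\rceil$.

\medskip\noindent{\sc Step 1:} {\em decomposing $G[X]$ into paths.}
Apply Lemma~\ref{lem:paths} to $G[U]$ and $R$, obtaining $\cL$, $\cS$ and $f$. We cover the edges of $G[X]$ that meet $Z$ by adding the following paths to $\cS$.
\begin{itemize}
\item For each pair $\{z,z'\}\subseteq Z$, take a path $x\,z\,z'\,x'$ with $x,x'\in U$, all $r(r-1)$ of these ends being distinct.
\item For each $z\in Z$, take $gs$ further edges from $z$ to $U$ as paths of length $1$ with head $z$.
\item Pair the remaining $u-w+1$ edges from each $z$ to $U$ into paths of length $2$. Their number is even because $v$ is odd.
\end{itemize}
All unmarked ends lie in $U$, and (P3) still holds. Let $\cP=\cL\cup\cS$. Since $u-w+1=(k-1)(gs+r-1)-\varepsilon$, property (P4) gives
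\begin{equation}\label{eq:weight}
\sum_{P\in\cP}\omega(P)\ \ge\ (k-1)\binom r2+rkgs-\frac{r(u-w+1)}2\ =\ \frac r2\big((k+1)gs+\varepsilon\big).
\end{equation}

\noindent{\sc Step 2:} {\em random choices.}
For each $x\in U\setminus R$, let $\Lambda(x)$ be empty with probability $\frac12$, and otherwise a uniformly random pair of nodes. Put $A(x)=\FF\setminus\Lambda(x)$. For all $x\in U$ and $i\in\FF$, choose a uniformly random sign $\sigma_i(x)$. These choices are all independent. Then each path of $\cL$, with ends $x,y$ say, independently {\em selects} a uniformly random node of
$$B(x,y)=\{i\in A(x)\cap A(y):\ \sigma_i(x)\ne\sig_i(y)\}$$
if this set is non-empty. For $x\in U\setminus R$, let $f_0(x)$ be the number of paths of $\cL$ ending at $x$, and put
\begin{equation}\label{eq:mu}
\mu_x=\frac{s-f(x)/|A(x)|}{|A(x)|-1}.
\end{equation}
With probability tending to $1$, all of the following hold.
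\begin{description}
\item[(R1)] Each pair of nodes equals $\Lambda(x)$ for $\frac{u-|R|}{g(g-1)}+\tO(v^{1/2})$ vertices $x\in U\setminus R$.
\item[(R2)] For each node $i$, the sum of $\sigma_i(x)$ over $\{x\in U\setminus R: i\in A(x)\}$ is $\tO(v^{1/2})$, and so is its sum over any interval of $R$.
\item[(R3)] For all distinct $x,y\in U$, there are seven nodes $i$ with $\sigma_i(x)\ne\sigma_i(y)$, and seven vertex-disjoint arcs $i\to j$ with $\sigma_i(x)=-1$ and $\sigma_j(y)=+1$.
\item[(R4)] Any four ports on distinct nodes are all possessed by at least $u/40$ vertices of $U\setminus R$.
\item[(R5)] The sum of $\mu_x$ over the vertices $x\in U\setminus R$ possessing both ports of a given type is the same for all types, up to $\tO(v^{3/2})$.
\item[(R6)] For $x\in U\setminus R$ and $i\in A(x)$, node $i$ is selected by $f_0(x)/|A(x)|+\tO(v^{3/4})$ of the paths of $\cL$ ending at $x$.
\end{description}
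Properties (R1), (R2), (R4) and (R5) follow directly from (\ref{eq:hoe}). In (R4) each vertex qualifies with probability at least $\frac1{32}$, and in (R5) the expectation is the same for all types by symmetry. For (R3), fix $\frac{g-1}2$ disjoint arcs. Each node qualifies independently with probability $\frac12$, and each of these arcs independently with probability $\frac14$. A given pair $x,y$ therefore fails with probability $e^{-\Omega(g)}=e^{-\Omega(\ln^2v)}$.

For (R6), condition on $\Lambda(x)$ and the signs of $x$. The distribution of $B(x,y)$ is invariant under permutations of $A(x)$, and this set is empty with probability at most $2^{4-g}$. The expected count is thus $f_0(x)/|A(x)|+o(1)$. Group the paths by their other end $y$. The contributions of different groups are independent, and by (P1) the squares of the group sizes sum to $O(v^{3/2})$. Now (\ref{eq:hoe}) applies.

Fix an outcome satisfying (R1)--(R6). By (R3), every path of $\cL$ has selected a node. For $z\in Z$, put $A(z)=\FF$ and $\sigma_i(z)=+1$ for all $i$.

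\medskip\noindent{\sc Step 3:} {\em covering the edges inside the parts.}
We use the method of differences, with vertices of $U$ as fixed points. Fix distinct nonzero $\beta_1,\dots,\beta_{k-1}\in\FF$, and let $\beta_0=\beta_k=0$. Let $y_1,\dots,y_{(s-1)/2}$ run cyclically through $\FF\setminus\{0\}$. To each triple $(i,d,a)$ with $i\in\FF$, $1\le d\le\frac{s-1}2$ and $1\le a\le k$, associate the pair of nodes $\{i+\beta_{a-1}y_d,\ i+\beta_ay_d\}$.

For fixed $a$, the map $(i,y)\mapsto(i+\beta_{a-1}y,\,i+\beta_ay)$ is a bijection from $\FF\times(\FF\setminus\{0\})$ onto the ordered pairs of distinct nodes. Hence each pair is associated with
$$\frac{k(s-1)}{g-1}+O(1)=\frac u{g(g-1)}+O(1)$$
triples. This exceeds the count in (R1) by $(1+o(1))\frac{|R|}{g(g-1)}$, and these differences add up to $(\frac12+o(1))|R|$. We make them up by assigning pairs $\Lambda(x)$ to consecutive intervals at the start of $R$, and set $\Lambda(x)=\emptyset$ on the rest of $R$. Define $A(x)$ and $\mu_x$ on $R$ as before.

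There is now a bijection from the triples to the vertices with $\Lambda(x)\ne\emptyset$, under which each triple goes to a vertex carrying its pair. For given $i$ and $d$, let $x_a$ be the image of $(i,d,a)$, and let $l_a=i+\beta_ay_d$. Remove from $G$ the $m$-cycles
$$\big((i,c),\ (i,c+d),\ x_1,\ (l_1,c),\ x_2,\ \dots,\ (l_{k-1},c),\ x_k\big),\qquad c\in\ZZ_s.$$
Taken over all $i$ and $d$, these cycles cover exactly once each edge inside a part, and each edge from a vertex $x$ to a part $W_j$ with $j\in\Lambda(x)$. The remaining graph $H$ is a blow-up over $X$ with the sets $A(x)$. Its degrees are even, and $m$ divides $|E(H)|$.

We next balance the signing of $H^*$. A vertex of $W_i$ has even degree in $H$, and $(g-1)s$ is even, so $\sum_{x:\,i\in A(x)}\sigma_i(x)$ has an even number of terms. By (R2), this sum is $\tO(v^{1/2})$, and the last third of $R$ contains at least $|R|/7$ vertices of each sign at $i$. We can therefore make all these sums zero by reversing signs in the last third of $R$, at most one for each vertex.

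This does not affect (R4)--(R6). For two vertices $x,y\in U$, the sets $\Lambda(x),\Lambda(y)$ and the reversed signs involve at most six nodes. So at least one node and one arc as in (R3) survive within $A(x)\cap A(y)$.

\medskip\noindent{\sc Step 4:} {\em attaching the paths and forming wedges.}
We {\em attach} each end $x$ of each path of $\cP$ to a node $i\in A(x)$, reserving one edge $xi$ of $H^*$ for it.
\begin{itemize}
\item The heads at each vertex $x$ are spread as evenly as possible over $A(x)$.
\item Both ends of a path of length $m-2$ are attached to one node, at which they have opposite signs. For a path of $\cL$ this is the selected node; otherwise it is given by (R3).
\item The ends $x,y$ of a path of length $2$ are attached to $i,j$, respectively, where $i\to j$ is an arc given by (R3).
\item Each remaining end is attached so that the two ends of its path receive distinct nodes.
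\end{itemize}
For $x\in X$ and $i\in A(x)$, let $c_x(i)$ be $s$ minus the number of ends at $x$ attached to $i$. If $x\in Z$, then $c_x(i)=0$. If $x\in U$, then (P3), (R6) and (\ref{eq:mu}) give
$$\big|c_x(i)-(|A(x)|-1)\mu_x\big|\le\eta,\qquad\text{where } 1\le\eta=\tO(v^{5/6}).$$
Since $\frac u{m-2}\le\frac{kw}{2k-1}\le\frac23w$, property (P2) yields
\begin{equation}\label{eq:room}
\mu_x\ge\frac s{4g}=\Omega(v/g^2).
\end{equation}
In particular $c_x(i)>0$, so the reserved edges do exist. The other edges of $H^*$ between $X$ and the nodes are called {\em free}.

Consider $x\in U$, and write $h=|A(x)|$. Each path containing $x$, together with its reserved edges, accounts for two edges at $x$. The number of free edges at $x$ is therefore even. For each pair of nodes in $A(x)$, form $\lfloor\mu_x-\eta\rfloor$ wedges with centre $x$ from free edges. Between $(h-2)\eta$ and $2h\eta$ free edges from $x$ to each node of $A(x)$ are left over. No node receives more than half of the leftover edges, so these too can be paired into wedges.

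We have now partitioned all free edges into wedges, with $\mu_x+\tO(v^{5/6})$ wedges centred at $x$ on each pair of nodes in $A(x)$. Let $M$ be the multiset of their types. Call a multiset of types {\em level} if the multiplicities of any two types differ by $\tO(v^{11/6})$. By (R5) and the bound on $|R|$, the multiset $M$ is level.

\medskip\noindent{\sc Step 5:} {\em constructing the templates.}
We complete each path $P\in\cP$ of length $p$, with its attached nodes, to a template having $\kappa(P)=k-1-\lfloor p/2\rfloor$ blanks.
\begin{itemize}
\item If $p=m-2$, we already have a consistent $m$-cycle.
\item If $p<m-2$ is odd, join the two attached nodes by $\kappa(P)\ge1$ blanks separated by new nodes.
\item If $p=2$, let $i\to j$ be the attached nodes. For $k=2$, close the cycle with the pair $\{i,j\}$. For $k\ge3$, go from $j$ to a node $l\ne i$ with $l\to j$, and return to $i$ by $k-2$ blanks separated by new nodes.
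\end{itemize}
In each case the signs of the blanks can be chosen as a template requires.

Let $e_{ij}$ be $s^2$ minus the number of these templates that use $\{i,j\}$, let $e=\sum e_{ij}$, and let $q=|M|-\sum_P\kappa(P)$. We check the hypotheses of Theorem~\ref{thm:lay}. By (P3), any two of the $e_{ij}$ differ by $O(v^{5/3})$, and $\sum_P\kappa(P)=O(v^{5/3})$. Thus $q=\Omega(v^2)$ by (\ref{eq:room}). Since $|E(H)|=m|\cP|+e+2q$, we have $m\mid e+2q$.

Step 3 removed $g\binom s2$ cycles, each with $2k$ edges between $X$ and the parts. If $n_2$ is the number of paths of length $2$ in $\cP$, then
$$e=\binom{gs}2-g\binom s2-n_2\qquad\text{and}\qquad q=\frac{gs|X|}2-kg\binom s2-\sum_{P\in\cP}\big(\kappa(P)+1\big).$$
Now $k(gs-1)-|X|=\varepsilon-(k+1)r$, so (\ref{eq:weight}) gives
$$ke-q=\frac{gs}2\big(\varepsilon-(k+1)r\big)+\sum_{P\in\cP}\omega(P)\ \ge\ \frac{\varepsilon w}2\ \ge\ 0.$$
Add the templates supplied by Theorem~\ref{thm:lay}, and let $D$ be the multiset of types of all blanks. Each pair of nodes is now used exactly $s^2$ times, and $|D|=|M|$. By Lemma~\ref{lem:layers}(ii), $D$ is level.

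It remains to equalize the degrees of $D$ and $M$. Let $\delta(i)$ be the number of blanks next to node $i$ minus the number of free edges at $i$. Since $D$ and $M$ are level and of equal size, $\delta(i)=\tO(v^{11/6})$ and $\sum_i\delta(i)=0$. Moreover, $\delta(i)$ equals twice the number of templates containing $i$ minus $\deg_{H^*}(i)$, so it is even.

While there are nodes with $\delta(i)>0>\delta(j)$, take an untouched copy of $\cT_1$, choose a template in it as in Lemma~\ref{lem:layers}(iii), and replace its inner node $i$ by $j$, keeping the signs. This lowers $\delta(i)$ by $2$ and raises $\delta(j)$ by $2$. Only $\tO(v^{11/6})$ replacements are needed, so the copies of $\cT_1$ do not run out, and $D$ remains level.

Afterwards, exactly $\frac12\deg_{H^*}(i)$ templates contain $i$, and each calls for one edge of each sign at $i$. As the signing is balanced, $H^*$ has just this many edges of each sign at $i$. The edges at $i$ that are not free correspond, with their signs, to the non-blank neighbours of $i$ in the templates. Hence $D$ and $M$ have the same degree at every port.

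\medskip\noindent{\sc Step 6:} {\em filling the blanks.}
We have $\|M-D\|_1=\tO(v^{11/6})$, so by Lemma~\ref{lem:sw}, $M-D$ is a sum of $\tO(v^{11/6})$ switches. Assign each switch in turn to a least-used vertex of $U$ possessing its four ports. By (R4), each vertex receives $\tO(v^{5/6})$ switches.

To perform $\la p_1p_2p_3p_4\ra$ at $x$, take two wedges centred at $x$ of types $\{p_1,p_2\}$ and $\{p_3,p_4\}$, and re-pair their edges into wedges of types $\{p_2,p_3\}$ and $\{p_4,p_1\}$. By (\ref{eq:room}), the required wedges are always available. When all switches have been performed, $M=D$.

Thus there is a type-preserving bijection from blanks to wedges. Fill each blank with the centre of its wedge, choosing the bijection to minimize the number of pairs of equal entries within templates. Suppose a blank of a template $T$ is filled with a vertex $x$ that occurs elsewhere in $T$. There are $\Omega(v^2/g^2)$ blanks of the same type. Each vertex of $X$ occurs fewer than $v$ times in all, so at most $mv$ of these blanks lie in templates containing $x$, and at most $mv$ are filled with a vertex of $T$. Exchanging wedges with any other blank of this type removes a repetition and creates none, a contradiction.

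The filled templates therefore form a decomposition of $H^*$ into consistent $m$-cycles. By Theorem~\ref{thm:det}, $H$ has an $m$-cycle decomposition. Adding the cycles of Step 3 gives one of $G$.
\end{proof}

\section{The embedding problem for partial odd-cycle systems}\label{sec:emb}

Our main application is now immediate.

\begin{cor}\label{cor:emb}
Let $m\ge5$ be odd, and let $v\ge v_0(m)$ be $m$-admissible. If $v\ge\frac{m+1}{m-1}u+1$, then every partial $m$-cycle system of order $u$ can be embedded in an $m$-cycle system of order $v$.
\end{cor}

\begin{proof}
Let $G$ be obtained from $K_v$ by deleting the edges of the partial system. Its degrees are even, and $m$ divides $|E(G)|$. The $w=v-u$ new vertices are universal, and the hypothesis on $v$ is equivalent to $u\le k(w-1)$. Apply Theorem~\ref{thm:main}.
\end{proof}

The next corollary shows that the bound is exact. Its necessity part is the well-known counting argument mentioned in the introduction, and the case $m=3$ is due to Bryant and Horsley \cite{BH}.

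\begin{cor}
Let $m\ge3$ be odd, and let $u<v$ be $m$-admissible, with $v$ sufficiently large in terms of $m$. Then every partial $m$-cycle system of order $u$ can be embedded in an $m$-cycle system of order $v$ if and only if $v\ge\frac{m+1}{m-1}u+1$.
\end{cor}

\begin{proof}
Sufficiency follows from Corollary~\ref{cor:emb} and \cite{BH}. Conversely, suppose a complete system of order $u$ is embedded using $w=v-u$ new vertices. Each added cycle has odd length and contains no edge between old vertices, so it contains an edge between new vertices. It has at most $m-1$ edges joining old to new vertices. Hence $uw\le(m-1)\binom w2$, which is (\ref{eq:bound}).
\end{proof}

In Theorem~\ref{thm:main}, the missing edges need not themselves form $m$-cycles. We therefore also obtain packings of $K_v$ that miss a prescribed graph.

\begin{cor}
Let $m\ge5$ be odd, let $v\ge v_0(m)$, and let $F$ be a subgraph of $K_v$ with at most $\frac{m-1}{m+1}(v-1)$ vertices. Then $K_v-E(F)$ has an $m$-cycle decomposition if and only if $v$ is odd, all degrees of $F$ are even, and $|E(F)|\equiv\binom v2\pmod m$.
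\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $W=V(K_v)\setminus V(F)$.
\end{proof}

\section{Final Remarks}

For each odd $m\ge5$, Corollary~\ref{cor:emb} leaves open the finitely many pairs $(u,v)$ with $v<v_0(m)$. We have not computed $v_0(m)$, and the value given by our estimates would be very large. Settling the remaining orders is likely to require an exact substitute for the random choices in Step 2.

The proof relies on $m\ge5$ in two essential ways. Standard templates have an inner node that can be moved, and paths of length $m-2$ can pass through a vertex without using its edges to the new vertices, which is what gives (\ref{eq:room}). Neither is true of triangles, so we do not obtain a new proof of the theorem of \cite{BH}.

Finally, the argument of Theorem~\ref{thm:det} also applies to directed cycles, with the direction of an arc playing the role of its sign. It would be interesting to know whether this approach yields optimal embeddings of partial directed cycle systems, or of partial cycle systems of complete multigraphs.

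\end{document}
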